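\documentclass{amsart}
\usepackage{amssymb}

\newcommand\GR{\mathcal G}
\newcommand\KR{\mathcal K}
\newcommand\HR{\mathcal H}
\newcommand\DR{\mathcal D}
\newcommand\MR{\mathcal M}
\newcommand\fA{\mathfrak A}
\newcommand\fI{\mathfrak I}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fp{\mathfrak p}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\pa{\partial}
\newcommand\ind{\operatorname{ind}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Aut{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Index for proper actions of bundles of Lie groups]
{An index theorem for proper actions of bundles of almost connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
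We compute the equivariant family index of an elliptic family invariant under a proper, cocompact action of a bundle $\GR$ of almost connected Lie groups. The fibers of $\GR$ need not be isomorphic or amenable. We identify $K_*(C^*_r(\GR))$ with an equivariant $K$-group of a bundle of maximal compact subgroups, determine the index in this group, and give an Atiyah--Singer type formula for its Chern character. This extends a theorem of Nistor on simply-connected solvable fibers. The main step needs no local triviality: every smooth family of Lie groups whose fibers have amenable groups of components is exact and satisfies the Baum--Connes conjecture. Both conclusions can fail if a single fiber has a free group of components.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On many non-compact manifolds, the behavior at infinity of a geometric operator is described by model operators, each invariant under a Lie group that depends on the point at infinity. Varying Lie groups also occur in representation theory, as contractions. In both situations the groups form a smooth family $\GR\to B$ whose fibers need not be isomorphic, and an invariant elliptic family $A$ has an index $\ind_a(A)\in K_0(C^*_r(\GR))$.

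Nistor \cite{N99,N03} computed this index for free actions of bundles of simply-connected solvable groups. He identified $K_*(C^*(\GR))$ with $K^*(\fg^*)$, where $\fg$ is the bundle of Lie algebras, and his main theorem \cite[Theorem 5]{N99} gives the Chern character of the index. He proposed connected fibers and proper actions as the natural range for such a theorem, and suggested that Dirac and dual Dirac elements should reduce this case to that of compact fibers.

We prove the index theorem in this range, allowing finitely many components. We show that $\GR$ contains a smooth bundle $\KR$ of maximal compact subgroups and that, with $\fp=\fg/\fk$, there is an isomorphism
$$
 \mu:K^*_\KR(\fp^*)\longrightarrow K_*(C^*_r(\GR)).
$$
Every proper cocompact $\GR$-manifold has the form $Y=\GR\times_\KR Z$, with $Z\to B$ a bundle of compact manifolds, say of dimension $n$. For an invariant elliptic family $A$ on $Y$ with principal symbol $a$, we obtain
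$$
 \ind_a(A)=\mu(\pi_![a]),\qquad
 Ch(\ind_a(A))=(-1)^n\pi_*\big(Ch[a]\,\mathcal T\big).
$$
Here $\pi_!$ and $\pi_*$ are the Gysin maps along the fibers of $T^*_{vert}Z$, and $\mathcal T$ is the equivariant Todd class of $T_{vert}Z\otimes\CC$.

The part of this result that concerns the groups holds much more generally. Suppose only that $\GR\to B$ is a submersion and that each $\pi_0(\GR_b)$ is amenable. Then the algebras $C^*_r(\GR_b)$ form a continuous field, and the Baum--Connes assembly map
$$
 K_*^{\rm top}(\GR)\longrightarrow K_*(C^*_r(\GR))
$$
is an isomorphism. Thus every smooth family of connected Lie groups satisfies the Baum--Connes conjecture. An example is the contraction of $SL_4(\RR)$ to $SL_3(\RR)\ltimes\RR^7$, in which no fiber is amenable and the homotopy type of the fibers changes.

Several cases were known. For compact fibers, Nistor and Troitsky defined the index \cite{NT04} and proved an index theorem under a finiteness condition on the holonomy \cite{NT15}. For amenable fibers, the Baum--Connes conjecture follows from the theorem of Tu \cite{Tu2}. For one almost connected group it was proved by Chabert, Echterhoff, and Nest \cite{CEN}, building on work of Lafforgue \cite{Laf}, and an index theorem for proper actions of one group is in \cite{Kas16}. We use both \cite{Tu2} and \cite{CEN}. A passage from fibers to families appears in \cite[\S3]{CEN} for a fixed group with varying coefficients. It appears in the work of B\"onicke \cite{Bo} and B\"onicke--Proietti \cite{BP} for bundles of discrete groups that are assumed to be exact.

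Exactness is the real difficulty when non-amenable groups vary. The field of reduced algebras is known to be continuous at amenable fibers \cite{LR}, but its discontinuity at other fibers is the source of the counterexamples of Higson, Lafforgue, and Skandalis \cite{HLS}. We get around this with the adjoint representation. The solvable radicals of the groups $\GR_b$ do not vary continuously, and neither do their flag manifolds. The manifolds of \emph{all} flags in the vector spaces $\fg_b$ do, and $\GR$ acts amenably on them. The same representation gives a $\gamma$-element.

The paper is arranged as follows. Section \ref{S.Ad} proves exactness, and Section \ref{S.BC} proves the Baum--Connes conjecture. In Section \ref{S.K} we construct $\KR$, $Z$, and $\mu$. Section \ref{S.Ind} contains the index theorem. Section \ref{S.Ex} gives two examples. The first shows that amenability of $\pi_0(\GR_b)$ cannot be weakened to the Haagerup property, although that property suffices for one group. The second answers in the negative an injectivity question raised in \cite{N99}.

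Some limits of the results should be noted. The explicit index formulas require the maximal compact subgroups to have constant type, as they do in the setting of \cite{N99}. For other families we obtain only the description by $K^{\rm top}_*$. We reduce the conjecture with arbitrary coefficients to the case of one Lie group, where it remains open. We do not treat bundles of general locally compact groups, or the local formulas of \cite{N99}.

Manifolds are Hausdorff and second countable. Coefficient $C^*$-algebras are separable, and auxiliary algebras in $KK$-theory may be graded.

\section{Families of Lie groups and the adjoint action\label{S.Ad}}

A \emph{family of Lie groups} is a surjective submersion $d:\GR\to B$ whose fibers $\GR_b$ are Lie groups, with structure maps that are smooth on the total space. Equivalently, it is a Lie groupoid whose source and range maps agree. As in \cite{N99}, we call it a \emph{bundle} if $d$ is locally trivial as a map of manifolds. We fix a smooth family of left Haar measures. The algebra $C^*_r(\GR)$ is the completion of $C_c(\GR)$ for the norm $\sup_b\|f_b\|_{C^*_r(\GR_b)}$.

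A \emph{$\GR$-algebra} is a $C_0(B)$-algebra $\fA$ with a continuous action of $\GR$ \cite{LG}. Its restrictions $\fA|_C$ to locally closed sets, and in particular its fibers $\fA_b$, are again $\GR$-algebras. We call $\GR$ \emph{exact} if the functor $\fA\mapsto\fA\rtimes_r\GR$ preserves short exact sequences.

\medskip\noindent
{\bf Assumption.} \emph{In Sections \ref{S.Ad} and \ref{S.BC}, $\GR\to B$ is a family of Lie groups such that $\pi_0(\GR_b)$ is amenable for every $b$.}
\medskip

Choose a vector bundle $\fg'$ and an isomorphism $\fg\oplus\fg'\simeq B\times\RR^r$. We obtain a smooth map
$$
 \rho=\Ad\oplus1:\GR\longrightarrow H:=GL_r(\RR),
$$
which is a homomorphism on each fiber. If $H$ acts on a locally compact space $W$, then $\GR$ acts on $B\times W$ through $\rho$.

For $\xi\in C_c(W\times\GR)$, write $\xi_{w,b}=\xi(w,\cdot)|_{\GR_b}$. The groupoid $\GR\ltimes(B\times W)$ is amenable if and only if the following condition holds \cite[\S2.2]{ADR}. For all compact $C\subset\GR$ and $\Omega\subset W$ and all $\epsilon>0$, there is a non-negative $\xi\in C_c(W\times\GR)$ with
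\begin{equation}\label{eq.Reiter}
 \big|\,\|\xi_{w,b}\|_1-1\big|<\epsilon,\qquad
 \|g\xi_{w,b}-\xi_{gw,b}\|_1<\epsilon
\end{equation}
for $g\in C$, $b=d(g)$, and $w\in\Omega$. Here $g$ acts on $L^1(\GR_b)$ by left translation.

The image of $\rho$ need not be closed, even on a connected fiber. The next lemma shows that this does no harm.

\begin{lemma}\label{L.one}
Let $Q\subset H$ be a closed amenable subgroup. Then each fiber $G=\GR_b$ acts amenably on $W=H/Q$.
\end{lemma}

\begin{proof}
Let $G^0$ be the identity component, $G'=[G^0,G^0]$, and let $\Lambda$ be the center of $G^0$. By Chevalley's theorem, the derived algebra of a linear Lie algebra is algebraic \cite[Corollary 7.9]{Borel}. Hence $\rho(G')$ is closed in $H$, and
$$
 N=G^0\cap\rho^{-1}(\rho(G'))
$$
is a closed normal subgroup of $G$ with $\rho(N)=\rho(G')$. Since $G^0/N$ is abelian and $G/G^0$ is amenable, $G/N$ is amenable.

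The homomorphism $\theta:G\to H\times G/N$, $\theta(g)=(\rho(g),gN)$, has kernel $\Lambda$. Its image is closed. Indeed, if $\theta(g_i)\to(h,gN)$, we can write $g_i=u_in_i$ with $u_i\to g$ and $n_i\in N$. Then $\rho(n_i)\to\rho(g)^{-1}h$, so this limit is $\rho(n)$ for some $n\in N$, and $(h,gN)=\theta(gn)$. Thus $G/\Lambda$ is isomorphic to a closed subgroup of $H\times G/N$. The latter group acts transitively on $W$ with the amenable stabilizer $Q\times G/N$. This action is therefore amenable, and so is its restriction to $G/\Lambda$ \cite[\S\S2.2, 5.1]{ADR}.

It remains to lift through $\Lambda$. Given $C,\Omega,\epsilon$, choose $\xi\in C_c(W\times G/\Lambda)$ satisfying \eqref{eq.Reiter} for the image of $C$, with all $\xi_w$ supported in a compact set $\Sigma$. Let $s:G/\Lambda\to G$ be a Borel section that maps compact sets to relatively compact sets. The elements $z=s(gx)^{-1}gs(x)$, for $g\in C$ and $x\in\Sigma$, lie in a compact subset of the abelian group $\Lambda$. Choose a compactly supported probability measure $\nu$ on $\Lambda$ with $\|z\nu-\nu\|<\epsilon$ for all these $z$, and a probability density $\phi\in C_c(G)$. Put
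$$
 \tilde\xi_w=\int_{G/\Lambda}\xi_w(x)\;\delta_{s(x)}*\nu*\phi\;dx .
$$
Then $\tilde\xi\in C_c(W\times G)$, $\|\tilde\xi_w\|_1=\|\xi_w\|_1$, and
$$
 \|g\tilde\xi_w-\tilde\xi_{gw}\|_1\le\|g\xi_w-\xi_{gw}\|_1+\epsilon\|\xi_w\|_1 .
$$
As $\epsilon$ is arbitrary, the action of $G$ is amenable.
\end{proof}

\begin{proposition}\label{P.amen}
For every closed amenable subgroup $Q\subset H$, the groupoid $\GR\ltimes(B\times H/Q)$ is amenable.
\end{proposition}

\begin{proof}
Fix $C,\Omega,\epsilon$. For $b\in d(C)$, Lemma \ref{L.one} gives a function on $W\times\GR_b$ that satisfies \eqref{eq.Reiter} for $g\in C\cap\GR_b$. Extend it to a non-negative $\xi^b\in C_c(W\times\GR)$. The left-hand sides of \eqref{eq.Reiter} are continuous in $(g,w)$, and $C\times\Omega$ is compact. So $\xi^b$ satisfies \eqref{eq.Reiter} over a neighborhood $U_b$ of $b$. Cover $d(C)$ by finitely many $U_{b_i}$ and choose a subordinate partition of unity $\chi_i$ on $d(C)$. The inequalities \eqref{eq.Reiter} are preserved by convex combinations, so $\xi=\sum_i(\chi_i\circ d)\,\xi^{b_i}$ satisfies them.
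\end{proof}

An amenable action with compact fibers implies exactness \cite{AD}. We recall the argument.

\begin{theorem}\label{T.exact}
The family $\GR$ is exact. In particular, $C^*_r(\GR)$ is the algebra of sections vanishing at infinity of a continuous field with fibers $C^*_r(\GR_b)$.
\end{theorem}

\begin{proof}
Let $Q$ be the group of upper triangular matrices, so that $F=H/Q$ is compact. By Proposition \ref{P.amen}, the full and reduced crossed products of $\fA\otimes C(F)$ by $\GR$ coincide \cite[\S6.1]{ADR}. The functor $\fA\mapsto(\fA\otimes C(F))\rtimes_r\GR$ is therefore exact. Also, $\fA\rtimes_r\GR$ is a subalgebra of $(\fA\otimes C(F))\rtimes_r\GR$.

Let $\fI\subset\fA$ be an invariant ideal with approximate unit $u_i$, and suppose that $x\in\fA\rtimes_r\GR$ maps to zero in $(\fA/\fI)\rtimes_r\GR$. Then $x\in(\fI\otimes C(F))\rtimes_r\GR$, so $u_ix\to x$. Since $u_ix\in\fI\rtimes_r\GR$, we get $x\in\fI\rtimes_r\GR$.

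It follows that the fibers of the $C_0(B)$-algebra $C^*_r(\GR)$ are the algebras $C^*_r(\GR_b)$. Hence $b\mapsto\|f_b\|$ is upper semicontinuous. It is lower semicontinuous for every family \cite[\S5]{LR}.
\end{proof}

\section{The $K$-theory of a family of Lie groups\label{S.BC}}

We use Le Gall's equivariant $KK$-theory, which is contravariant for morphisms of groupoids \cite{LG}. Let $\HR$ be a second countable, locally compact Hausdorff groupoid with Haar system and unit space $M$. A \emph{$\gamma$-element} is a class $\gamma\in KK^\HR(C_0(M),C_0(M))$ that factors through a proper $\HR$-algebra and whose pull-back to $\HR\ltimes Y$ is $1$ for every proper $\HR$-space $Y$. We need the following results.

\begin{itemize}
\item[(T1)] If $\HR$ has a $\gamma$-element, it is unique and idempotent. The assembly map $K_*^{\rm top}(\HR;\fA)\to K_*(\fA\rtimes_r\HR)$ is then split injective, with image $\gamma\cdot K_*(\fA\rtimes_r\HR)$ \cite[\S5]{Tu1}, \cite[\S4]{Tu3}.
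\item[(T2)] If $\HR$ is amenable, then $1\in KK^\HR(C_0(M),C_0(M))$ factors through a proper $\HR$-algebra \cite{Tu2}.
\item[(K)] Let $G$ be an almost connected Lie group with maximal compact subgroup $K$, and let $C_\tau(G/K)$ be the algebra of $C_0$-sections of the Clifford bundle of $G/K$. The Hodge--de Rham operator defines $\delta\in KK^G(C_\tau(G/K),\CC)$. There is $\eta\in KK^G(\CC,C_\tau(G/K))$ such that $\delta\otimes\eta=1$ and $\gamma_G=\eta\otimes\delta$ is a $\gamma$-element \cite[\S5]{Kas88}.
\item[(CEN)] If $G$ is a Lie group and $\pi_0(G)$ has the Haagerup property, for instance if it is amenable, then the assembly map is an isomorphism for every action of $G$ on the compact operators of a separable Hilbert space \cite[Theorem 1.2]{CEN}.
\end{itemize}

\begin{proposition}\label{P.gamma}
The class $\gamma=\rho^*\gamma_H$ is a $\gamma$-element for $\GR$.
\end{proposition}

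\begin{proof}
Let $X=H/O(r)$, the convex cone of inner products on $\RR^r$. By (K), $\gamma$ factors through $\mathfrak C=C_0(B)\otimes C_\tau(X)$. The groupoid $\HR=\GR\ltimes(B\times X)$ is amenable by Proposition \ref{P.amen}. Tensor the factorization in (T2) over $B\times X$ with $\mathfrak C$, and then forget the $C_0(X)$-structure. A proper $\HR$-space is a proper $\GR$-space, so the identity of $\mathfrak C$ factors in $KK^\GR$ through a proper $\GR$-algebra. Hence so does $\gamma$.

Let $Y$ be a proper $\GR$-space and $c$ a cut-off function on it. Thus $c\ge0$ is continuous, its support meets the saturation of each compact set in a compact set, and $\int_{\GR_b}c(g^{-1}y)\,dg=1$ for $y\in Y_b$ \cite{Tu1}. Fix $q_0\in X$. The formula
$$
 q(y)=\int_{\GR_b}c(g^{-1}y)\,\rho(g)q_0\;dg
$$
defines a continuous equivariant map $Y\to X$. The morphism $\GR\ltimes Y\to H$ therefore factors through $H\ltimes X$, where $\gamma_H$ pulls back to $1$.
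\end{proof}

The next lemma is a variant of \cite[Proposition 3.1]{CEN}.

\begin{lemma}\label{L.loc}
Let $T$ be a natural direct summand of the functor $\fA\mapsto K_0(\fA\rtimes_r\GR)$, and put $T_n(\fA)=T(C_0(\RR^n)\otimes\fA)$. If $T_n(\fA_b)=0$ for all $b$ and all $n\ge0$, then $T_n(\fA)=0$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Write $T_n(C)=T_n(\fA|_C)$. The functor $T$ is homotopy invariant, and it is half exact by Theorem \ref{T.exact}. The mapping cone argument \cite[\S21.4]{Bl} gives long exact sequences. In particular, for compact sets $C$ and $C'$ the sequence
\begin{equation}\label{eq.MV}
 T_{n+1}(C\cap C')\to T_n(C\cup C')\to T_n(C)\oplus T_n(C')
\end{equation}
is exact. By Theorem \ref{T.exact} again, $\fA|_C\rtimes_r\GR$ is the restriction to $C$ of the $C_0(B)$-algebra $\fA\rtimes_r\GR$. Continuity of $K$-theory then gives
$$
 T_n\big(\textstyle\bigcap C_i\big)=\varinjlim T_n(C_i),\qquad
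 T_n\big(\textstyle\bigcup U_i\big)=\varinjlim T_n(U_i)
$$
for decreasing compact sets $C_i$ and increasing open sets $U_i$.

We show that all $T_n$ vanish on products of compact intervals in a chart, by induction on the dimension of such a box. For points this is the hypothesis. Suppose that $0\ne x\in T_n(C)$, and bisect the longest edge of the box $C$. The halves meet in a box of lower dimension, so by \eqref{eq.MV} the restriction of $x$ to one half is non-zero. Repeating this gives boxes that shrink to a point and on which $x$ remains non-zero. This contradicts continuity.

By \eqref{eq.MV} and induction on the number of boxes, $T_*$ vanishes on finite unions of boxes. By continuity it vanishes on compact subsets of a chart, and by \eqref{eq.MV} on all compact sets. For $U$ open and relatively compact, the sequence $T_{n+1}(\pa U)\to T_n(U)\to T_n(\overline U)$ gives $T_n(U)=0$. Finally, exhaust $B$ by such sets.
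\end{proof}

\begin{theorem}\label{T.BC}
Let $\GR\to B$ be a family of Lie groups whose fibers have amenable groups of components, and let $\fA$ be a $\GR$-algebra. The assembly map
$$
 K_*^{\rm top}(\GR;\fA)\longrightarrow K_*(\fA\rtimes_r\GR)
$$
is split injective. It is an isomorphism if the assembly map of $(\GR_b,\fA_b)$ is an isomorphism for every $b$. This holds whenever all $\fA_b$ are algebras of compact operators. In particular,
$$
 K_*^{\rm top}(\GR)\simeq K_*(C^*_r(\GR)).
$$
\end{theorem}

\begin{proof}
Injectivity follows from Proposition \ref{P.gamma} and (T1). The action of $\gamma$ commutes with suspension and with equivariant homomorphisms. So Lemma \ref{L.loc} applies to
$$
 T(\fA)=(1-\gamma)K_0(\fA\rtimes_r\GR),
$$
and $T_n(\fA)$ is the cokernel of the assembly map in degree $n$. On $K_*(\fA_b\rtimes_r\GR_b)$, the class $\gamma$ acts through its restriction to $\GR_b$. This restriction is the $\gamma$-element of $\GR_b$, by Proposition \ref{P.gamma} over a point. The hypothesis on the fibers thus says that $T_n(\fA_b)=0$, and we conclude that $T_n(\fA)=0$. The last two assertions follow from (CEN).
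\end{proof}

\emph{Observations.} A $\GR_b$-algebra is a $\GR$-algebra supported at $b$. So $\GR$ satisfies the conjecture with all coefficients if and only if every fiber does. Also, the smoothness of $\GR$ was used only to obtain a Haar system and the continuous morphism $\rho$.

\section{Bundles of maximal compact subgroups\label{S.K}}

Let $G$ be a Lie group with finitely many components. It has a maximal compact subgroup $K$, every compact subgroup is conjugate into $K$, and $G$ retracts onto $K$. Moreover, $G/K$ is $K$-equivariantly diffeomorphic to a linear representation \cite[Theorem XV.3.1]{Ho}. Consequently,
\begin{equation}\label{eq.contr}
 (G/K)^L\ \text{ is contractible for every compact subgroup }L\subset G .
\end{equation}

\medskip\noindent
{\bf Assumption.} \emph{In Sections \ref{S.K} and \ref{S.Ind}, $B$ is a closed connected manifold and each $\GR_b$ has finitely many components. The number of components, and the dimension of a maximal compact subgroup, do not depend on $b$.}
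\medskip

Both numbers are homotopy invariants of $\GR_b$. Hence the assumption holds for every \emph{bundle} of almost connected Lie groups.

We first show that compact subgroups persist in nearby fibers. The method is that of Nijenhuis and Richardson \cite{NR}.

\begin{lemma}\label{L.def}
Let $K\subset\GR_{b_0}$ be a compact subgroup. For some neighborhood $U$ of $b_0$, the inclusion extends to a smooth embedding of families of groups $U\times K\to\GR|_U$. If $K$ is maximal compact, so is its image in each fiber.
\end{lemma}

\begin{proof}
Near $b_0$, identify $\fg_b$ with $V=\fg_{b_0}$ as a vector space. Let $C^j=C(K^j,V)$, with the supremum norm and the group coboundary $\pa$ for the adjoint action of $K$. Integration in the last variable gives bounded maps $h:C^j\to C^{j-1}$ with $\pa h+h\pa=1$ for $j\ge1$. So $\Pi=\pa h$ is a projection on $C^2$.

Since $d$ is a submersion and $K$ is compact, the inclusion extends to a smooth family of maps $\phi^0_b:K\to\GR_b$. For small $u\in C^1$, put $\phi(k)=\exp_b(u(k))\phi^0_b(k)$, and define $c=c(b,u)\in C^2$ by
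$$
 \phi(k)\phi(l)=\exp_b(c(k,l))\,\phi(kl).
$$
The map $c$ is smooth near $(b_0,0)$ and vanishes there, and its derivative in $u$ at that point is $\pa$. The derivative of $v\mapsto\Pi c(b_0,hv)$ at $0$ is therefore the identity of $\Pi C^2$. By the implicit function theorem, there is a smooth map $b\mapsto u_b$ with $u_{b_0}=0$ and $\Pi c(b,u_b)=0$. For this choice, $c=h\pa c$.

Associativity gives
$$
 \exp_b c(k,l)\,\exp_b c(kl,m)=\exp_b\big(\Ad_{\phi(k)}c(l,m)\big)\exp_b c(k,lm).
$$
Hence $\|\pa c\|\le\epsilon(b)\|c\|$, where $\epsilon(b)\to0$ as $b\to b_0$. Together with $c=h\pa c$, this forces $c=0$ for $b$ near $b_0$.

We have obtained continuous, hence smooth, homomorphisms $\phi_b:K\to\GR_b$ such that $\phi_b(k)$ is smooth in $b$ for each $k$. For small $\xi\in\operatorname{Lie}(K)$, the vector $d\phi_b(\xi)=\log_b\phi_b(\exp\xi)$ is smooth in $b$. The identity $\phi_b(k\exp\xi)=\phi_b(k)\exp_b(d\phi_b\xi)$ now gives joint smoothness. Since $K$ is compact, $\phi_b$ is an embedding for $b$ near $b_0$.

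If $K$ is maximal, a maximal compact subgroup containing $\phi_b(K)$ has the same dimension and the same number of components as $K$. So it equals $\phi_b(K)$.
\end{proof}

\begin{lemma}\label{L.sec}
Let $\HR$ be a proper Lie groupoid with unit space $M$, and let $p:E\to M$ be a submersion on which $\HR$ acts smoothly. Assume that $(E_m)^L$ is contractible for all $m\in M$ and all closed subgroups $L$ of the isotropy group at $m$. Let $C\subset M$ be closed and invariant, possibly empty, and let $s_0$ be a smooth equivariant section defined near $C$. Then there is a smooth equivariant section over $M$ that agrees with $s_0$ near $C$.
\end{lemma}

\begin{proof}
By the linearization theorem \cite{CS}, each point lies on a transversal $S$ with open saturation such that $\HR|_S\simeq L\ltimes S$, for a compact Lie group $L$. Equivariant sections over the saturation correspond to $L$-equivariant sections over $S$. The space $M/\HR$ is paracompact. By induction over a locally finite cover, it is enough to treat $\HR=L\ltimes M$.

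For a closed subgroup $L'\subset L$, the map $E^{L'}\to M^{L'}$ is a submersion, hence a Serre microfibration, and its fibers are contractible. A Serre microfibration with weakly contractible fibers is a Serre fibration \cite[Lemma 2.2]{We}. So this map has the lifting property for all pairs $(D^k,S^{k-1})$.

Choose a closed invariant neighborhood $N$ of $C$, with smooth boundary, inside the domain of $s_0$. By \cite{Il}, $M$ is obtained from $N$ by attaching equivariant cells $L/L'\times D^k$. The lifting property extends $s_0|_N$, cell by cell, to a continuous equivariant section.

Approximate this section by a smooth equivariant map $s':M\to E$, without changing it near $C$ \cite[Theorem VI.4.2]{Br}. Fix an invariant metric on $M$ and an invariant Ehresmann connection for $p$. If the approximation is fine enough, we can transport $s'(m)$ along the short geodesic from $p(s'(m))$ to $m$. This gives the required section.
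\end{proof}

By a \emph{bundle of maximal compact subgroups} we mean a closed subfamily $\KR\subset\GR$, locally isomorphic to $U\times K$, such that each $\KR_b$ is maximal compact in $\GR_b$. The second part of the next proposition is a version for families of Abels' slice theorem \cite{Ab}.

\begin{proposition}\label{P.slice}
{\rm(i)} The family $\GR$ contains a bundle $\KR$ of maximal compact subgroups.

{\rm(ii)} Let $\GR$ act properly on a surjective submersion $Y\to B$, with $Y/\GR$ compact. There is a compact $\KR$-invariant submanifold $Z\subset Y$ such that $Z\to B$ is a fiber bundle and $\GR\times_\KR Z\to Y$ is a diffeomorphism.
\end{proposition}

\begin{proof}
(i) By Lemma \ref{L.def}, we can cover $B$ by finitely many compact sets $C_i$, with bundles $\KR_i$ over open neighborhoods $U_i$ of $C_i$. Suppose that a bundle $\KR'$ has been constructed over a neighborhood $U'$ of $C'=C_1\cup\dots\cup C_{i-1}$.

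Over $U'\cap U_i$, the proper groupoid $\KR'$ acts on $\GR/\KR_i$. By \eqref{eq.contr} and Lemma \ref{L.sec}, it fixes a section $s_0$. By maximality, $\KR'$ is the stabilizer of $s_0$. Lemma \ref{L.sec}, applied to the trivial groupoid, gives a section $s$ of $\GR/\KR_i$ over $U_i$ that agrees with $s_0$ near $C'\cap U_i$. Since $s$ lifts locally to $\GR$, its stabilizer is a bundle of maximal compact subgroups over $U_i$. This bundle agrees with $\KR'$ near $C'\cap U_i$, so the two glue over a neighborhood of $C'\cup C_i$.

(ii) Apply Lemma \ref{L.sec} to $\HR=\GR\ltimes Y$ and $E=Y\times_B\GR/\KR$, using \eqref{eq.contr}. We obtain a smooth equivariant map $f:Y\to\GR/\KR$ over $B$. It is a submersion, because $\GR$ is transitive on the fibers of $\GR/\KR$. Let $Z$ be the preimage of the identity section. Then $Z\to B$ is a submersion, and equivariance gives $Y\simeq\GR\times_\KR Z$. As $Z/\KR\simeq Y/\GR$, the manifold $Z$ is compact. So $Z\to B$ is a fiber bundle by Ehresmann's theorem.
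\end{proof}

Fix $\KR$ and a $\KR$-invariant decomposition $\fg=\fk\oplus\fp$. For a locally compact $\KR$-space $V$, put
$$
 K^*_\KR(V)=K_*(C_0(V)\rtimes\KR).
$$
Let $\MR=\fp\rtimes\KR$ be the bundle of motion groups. The Fourier transform gives $K_*(C^*(\MR))=K^*_\KR(\fp^*)$.

We compare $\GR$ with $\MR$ through the deformation to the normal cone of $\KR$. For one group this is the construction of \cite[II.10]{Co} and \cite{Hi}, and for trivial $\KR$ it is the one used in \cite{N99}. It is the family over $B\times\RR$ given by
$$
 \DR=\big(\GR\times(\RR\smallsetminus\{0\})\big)\cup\big(\MR\times\{0\}\big),
$$
with charts $(\xi,k,t)\mapsto(\exp(t\xi)k,t)$ near $t=0$, for $\xi\in\fp$ and $k\in\KR$. It contains $\KR\times\RR$, and it is exact by Theorem \ref{T.exact}. From now on we restrict it to $t\in[0,1]$. Let
$$
 e_0:C^*_r(\DR)\to C^*(\MR),\qquad e_1:C^*_r(\DR)\to C^*_r(\GR)
$$
be the evaluation maps. The kernel of $e_0$ is the contractible algebra $C_0((0,1])\otimes C^*_r(\GR)$, so $e_{0*}$ is invertible.

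\begin{theorem}\label{T.CK}
The map $\mu=e_{1*}\circ e_{0*}^{-1}:K^*_\KR(\fp^*)\to K_*(C^*_r(\GR))$ is an isomorphism.
\end{theorem}

\begin{proof}
Assume first that $B$ is a point, and write $K=\KR$. This case is a known form of the Connes--Kasparov conjecture, and we recall how it follows from (CEN). Each fiber $\DR_t$ has $K$ as a maximal compact subgroup. A $K$-invariant inner product on $\fp$ gives an invariant family of complete metrics on $\DR/K\to[0,1]$. The fiberwise Hodge--de Rham operator defines a class in $KK^\DR(C_\tau(\DR/K),C[0,1])$ that restricts at $t$ to the class $\delta$ of (K) for $\DR_t$.

Put $R=\mathrm{Cliff}(\fp)\rtimes K$. The algebra $C_\tau(\DR/K)\rtimes\DR$ is Morita equivalent to $C[0,1]\otimes R$. Descent therefore gives a map $\Delta:K_*(R)\to K_*(C^*_r(\DR))$ such that $e_{t*}\circ\Delta$ is induced by the class $\delta$ of $\DR_t$. By (K), (T1), and (CEN), each $e_{t*}\circ\Delta$ is an isomorphism. Taking $t=0$ shows that $\Delta$ is an isomorphism. Taking $t=1$ then shows that $e_{1*}$ is an isomorphism.

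In general, let $J=\ker e_1$. Since $\DR$ is exact, $J$ is a $C(B)$-algebra whose fiber at $b$ is $C^*_r(\DR|_{\{b\}\times[0,1)})$, the kernel of $e_1$ for the group $\GR_b$. So $K_*(J_b)=0$ for all $b$. Lemma \ref{L.loc}, for the family of trivial groups and $T=K_0$, gives $K_*(J)=0$.
\end{proof}

\section{The index for bundles of almost connected Lie groups\label{S.Ind}}

We recall the analytic index in the generality needed for the proof; see Paterson \cite{Pa}. Let a Lie groupoid $\HR$ act properly, with compact quotient, on a manifold $Y$ whose anchor map is a surjective submersion. Let $E_0$ and $E_1$ be equivariant vector bundles on $Y$. Their compactly supported sections complete to Hilbert $C^*_r(\HR)$-modules. An invariant, properly supported, elliptic family $A$ of classical pseudodifferential operators of order zero along the fibers is a Fredholm operator between these modules. Its index is
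$$
 \ind_a(A)\in K_0(C^*_r(\HR)).
$$
For $A$ of any other order, one uses an operator of order zero with the same symbol on the cosphere bundle.

Every invariant elliptic symbol is the symbol of such a family, and the index depends only on the symbol. The construction of the modules commutes with restriction to closed invariant sets of units and with Morita equivalence, and hence so does the index. For a free action of $\GR$, this is the index of \cite{N99}.

Now let $Y=\GR\times_\KR Z$ be as in Proposition \ref{P.slice}, and let $n$ be the dimension of the fibers of $Z\to B$. Along $Z$ we have
$$
 T_{vert}Y|_Z=V:=T_{vert}Z\times_B\fp .
$$
Restriction to $Z$ identifies $\GR$-invariant symbols on $T^*_{vert}Y$ with $\KR$-invariant symbols on $V^*$. The principal symbol $a$ of an elliptic family thus defines a class $[a]\in K^0_\KR(V^*)$. This class is the index of multiplication by $a$ on the Hilbert $C_0(V^*)\rtimes\KR$-modules defined by $E_0$ and $E_1$.

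We define the Gysin map of $\pi:V^*\to\fp^*$ with Connes' tangent groupoid \cite[II.5]{Co}. Let
$$
 \mathbb TZ=\big(Z\times_BZ\times(0,1]\big)\cup\big(T_{vert}Z\times\{0\}\big),
 \qquad \HR=(\mathbb TZ\times_B\fp)\rtimes\KR .
$$
Then $\HR$ is an amenable groupoid with units $Z\times[0,1]$. Its restriction $\HR_0$ to $t=0$ has the algebra $C_0(V^*)\rtimes\KR$. Its restriction $\HR_1$ is the pull-back of $\MR$ to $Z$, so it is Morita equivalent to $\MR$. The evaluation $e'_0$ at $t=0$ has contractible kernel, and we put
$$
 \pi_!=e'_{1*}\circ(e'_{0*})^{-1}:K^*_\KR(V^*)\longrightarrow K^*_\KR(\fp^*).
$$
Fourier transforms are normalized so that a translation invariant operator corresponds to its symbol. The map $\pi_!$ depends only on $\KR$, $Z$, and $\fp$.

\begin{theorem}\label{T.index}
Let $\GR$ satisfy the assumption of Section \ref{S.K}; for instance, let $\GR$ be any bundle of almost connected Lie groups. Let $\GR$ act properly on $Y$ with compact quotient, and let $A$ be an invariant elliptic family on $Y$ with principal symbol $a$. Then
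$$
 \ind_a(A)=\mu\big(\pi_![a]\big)\in K_0(C^*_r(\GR)).
$$
In particular, $\ind_a(A)=0$ if and only if $\pi_![a]=0$.
\end{theorem}

\begin{proof}
We deform first the groups and then the manifold $Z$, keeping the symbol constant.

The family $\DR$ acts properly, with compact quotient, on
$$
 \mathbf Y=\DR\times_\KR(Z\times[0,1]).
$$
This manifold restricts to $Y$ at $t=1$ and to $Y_0=\fp\times_BZ$ at $t=0$. The charts of $\DR$ identify its vertical tangent bundle along $Z\times[0,1]$ with $V\times[0,1]$. This identification is $\KR$-equivariant, and at $t=1$ it is the one used above. So $E_0|_Z$, $E_1|_Z$, and $a$ define an invariant elliptic symbol on $\mathbf Y$. Let $\mathbf A$ be an invariant family with this symbol, and let $A_0$ be its restriction to $Y_0$. Evaluating $\ind_a(\mathbf A)$ at $t=0$ and $t=1$ gives
\begin{equation}\label{eq.step1}
 \ind_a(A)=\mu(\ind_a(A_0)).
\end{equation}

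Next, $\mathcal C=(Z\times[0,1])\rtimes\KR$ is a compact subgroupoid of $\HR$. The groupoid $\HR$ acts properly, with compact quotient, on $\HR/\mathcal C\simeq\mathbb TZ\times_B\fp$. The vertical tangent bundle of this space along the unit section is again $V\times[0,1]$. Let $\mathbf A'$ be an $\HR$-invariant family with the constant symbol $a$.

At $t=1$, the space $\HR_1/\mathcal C_1$ is the pull-back $Z\times_BY_0$ of $Y_0$, and $\mathbf A'$ has the same symbol as the pull-back of $A_0$. By Morita invariance,
$$
 e'_{1*}\ind_a(\mathbf A')=\ind_a(A_0).
$$
At $t=0$, the space $\HR_0/\mathcal C_0$ is the vector bundle $V\to Z$, and $\mathbf A'$ is a $\KR$-equivariant family of translation invariant operators on its fibers. The Fourier transform turns this family into multiplication by a function on $V^*$ that differs from $a$ by a function vanishing at infinity. Hence
$$
 e'_{0*}\ind_a(\mathbf A')=[a].
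$$
Therefore $\ind_a(A_0)=\pi_![a]$, and the formula follows from \eqref{eq.step1}. The last assertion follows from Theorem \ref{T.CK}.
\end{proof}

\emph{Observation.} We used the tangent groupoid, rather than an embedding, because $Z$ need not embed equivariantly in a vector bundle. For example, let $Z=\KR$ be a bundle of $2$-tori over the circle with hyperbolic monodromy. The weights of a $\KR$-vector bundle over $B$ form a finite set invariant under the monodromy, so they are all zero. Theorem \ref{T.index} and the formula below need no condition on the holonomy.
\medskip

We now pass to cohomology. Let $P_j\to B$ be the fiberwise join of $j+1$ copies of $\KR$, a compact free $\KR$-space. For a $\KR$-space $S$, put $S_j=(P_j\times_BS)/\KR$ and
$$
 H^*_\KR(S)=\varprojlim_j H^*_c(S_j;\QQ).
$$
The maps $K^0_\KR(S)\to K^0_\KR(P_j\times_BS)\simeq K^0(S_j)$, followed by the usual Chern character, define $Ch:K^0_\KR(S)\to H^*_\KR(S)$. For $x\in K_0(C^*_r(\GR))$ we write $Ch(x)=Ch(\mu^{-1}x)$.

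Let $\mathcal T\in H^*_\KR(Z)$ be the Todd class of $T_{vert}Z\otimes\CC$. Let $\pi_*:H^*_\KR(V^*)\to H^*_\KR(\fp^*)$ be integration along the fibers $T^*Z_b$, oriented as in \cite{AS4}. The structure group of $\KR$ is $\Aut(K)$, where $K$ is its fiber. We say that $\KR$ has \emph{finite holonomy} if $\pi_1(B)\to\pi_0(\Aut(K))$ has finite image. This is automatic when $K$ is connected and its center has dimension at most one.

\begin{theorem}\label{T.Chern}
Under the hypotheses of Theorem \ref{T.index},
$$
 Ch(\ind_a(A))=(-1)^n\,\pi_*\big(Ch[a]\,\mathcal T\big)\in H^*_\KR(\fp^*).
$$
If the fibers of $\GR$ are connected and $\KR$ has finite holonomy, this formula determines $\ind_a(A)$ up to torsion.
\end{theorem}

\begin{proof}
We have $C^*(\HR)=\mathfrak B\rtimes\KR$, where $\mathfrak B=C^*(\mathbb TZ)\otimes_{C(B)}C_0(\fp^*)$. Consider the inclusion of $\mathfrak B$ in $\mathfrak B\otimes_{C(B)}C(P_j)$. Since $\KR$ acts freely on $P_j$, the crossed product of the larger algebra is Morita equivalent to its fixed point algebra. The latter is the algebra of the tangent groupoid of the family of compact manifolds
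$$
 Z_j\times_{B_j}\fp^*_j\longrightarrow\fp^*_j .
$$
These maps commute with the evaluations at $t=0$ and $t=1$. So they carry $\pi_!$ to the map $K^0(V^*_j)\to K^0(\fp^*_j)$ defined by that tangent groupoid, which is the ordinary analytic index for families \cite[II.5]{Co}, \cite{MP}.

By the Atiyah--Singer formula \cite[Theorem 5.1]{AS4}, the ordinary family index of a symbol class $x$ has Chern character $(-1)^n\pi_*(Ch(x)\,\mathcal T)$. To apply this with compact supports, compactify the fibers of $\fp^*_j\to B_j$ to spheres and take classes that vanish on the section at infinity. Passing to the limit in $j$ and using Theorem \ref{T.index}, we obtain the formula.

For the second assertion, we show that $Ch$ is injective on $K^0_\KR(\fp^*)\otimes\QQ$. Pull-back to a finite cover of $B$ is rationally injective, by transfer. So we may assume that the structure group of $\KR$ consists of inner automorphisms. Let $T\subset K$ be a maximal torus, and let $B'\to B$ be the associated bundle with fiber $K/T$. The pull-back $\KR'$ of $\KR$ to $B'$ contains $B'\times T$. Writing $\fp'$ for the pull-back of $\fp$, consider
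$$
 K^0_\KR(\fp^*)\longrightarrow K^0_{\KR'}(\fp'^*)\longrightarrow K^0_T(\fp'^*).
$$
The first map is pull-back along $B'\to B$, and the second is pull-back along $\KR'/T\to B'$. In both cases the fiberwise Dolbeault operator has the trivial line bundle as its index, and so it provides a left inverse, as in \cite{At}. Both maps are compatible with $Ch$.

Write $\fp'^*=V_0\oplus V_1$, where $V_0$ is the part fixed by $T$. The bundle $V_1$ has a $T$-invariant complex structure. After the Thom isomorphisms for $V_1$, and up to an invertible Todd class, $Ch$ becomes
$$
 K^0(V_0)\otimes R(T)\otimes\QQ\longrightarrow
 H^*_c(V_0;\QQ)\otimes\textstyle\prod_iH^i(BT;\QQ).
$$
This is the tensor product of the ordinary Chern character and the Taylor expansion of characters at the identity. Both are rationally injective.
\end{proof}

\begin{corollary}
Let $\GR\to B$ be a family of contractible Lie groups over a closed manifold. Then $K_*(C^*_r(\GR))\simeq K^*(\fg^*)$. For every invariant elliptic family $A$ on a proper cocompact $\GR$-manifold $Y$, with $Z=Y/\GR$,
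$$
 Ch(\ind_a(A))=(-1)^n\pi_*\big(Ch[a]\,\mathcal T\big)\in H^*_c(\fg^*;\QQ).
$$
\end{corollary}

\begin{proof}
Here $\KR$ is trivial, $\fp=\fg$, and $P_j=B\times\Delta^j$.
\end{proof}

For solvable fibers this is Nistor's theorem, up to normalization. He uses the Todd class of $(T_{vert}Y)/\GR\otimes\CC$, which differs from $\mathcal T$ by the invertible Todd class of $\fg\otimes\CC$, and a different sign convention. The corollary also allows Levi factors isomorphic to the universal cover of $SL_2(\RR)$.

\section{Two examples\label{S.Ex}}

By (CEN), a single Lie group satisfies the Baum--Connes conjecture as soon as its group of components has the Haagerup property. For families this is not enough. The construction and the argument below follow Higson, Lafforgue, and Skandalis \cite{HLS}.

\begin{proposition}
There is a family of Lie groups $\GR$ over the circle that is not exact and whose assembly map is not surjective. All its fibers but one are $SO(3)$, and the remaining fiber is $\Gamma\ltimes\RR^3$, with $\Gamma$ a finitely generated free group.
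\end{proposition}

\begin{proof}
Let $L=SO(3)$. By \cite{LPS}, there is a free subgroup $\Gamma\subset L$ of rank three such that the average $m$ of its generators and their inverses has norm less than $1$ on the orthogonal complement of the constants in $L^2(L)$. As $\Gamma$ is not amenable, $m$ also has norm less than $1$ on $\ell^2(\Gamma)$. Let $\kappa<1$ bound both norms.

Form the family over $\RR$ with fiber $L$ for $t\ne0$ and fiber $\Gamma\ltimes\mathfrak{so}(3)$ for $t=0$. Its charts near $t=0$ are $(\xi,t)\mapsto(g\exp(t\xi),t)$, one for each $g\in\Gamma$. It is Hausdorff, because its natural map to $L\times\RR$ separates the components of the fiber at $0$. Let $\GR$ be its pull-back under $\theta\mapsto1-\cos\theta$.

Each $g\in\Gamma$ defines a section of $\GR$, so $m$ is a self-adjoint multiplier of $C^*_r(\GR)$. Choose a non-negative $\psi\in C_c(\GR)$ with integral $1$ on every fiber, and put $x=\psi^*m\psi$. For $\theta\ne0$, the operator $x_\theta$ fixes the constants and has norm at most $\kappa$ on their complement. Also $\|x_0\|\le\kappa$. So the spectrum of $x$ lies in $[-\kappa,\kappa]\cup\{1\}$. Its spectral projection $p\in C^*_r(\GR)$ at $1$ has $p_0=0$, while $p_\theta$ is the projection onto the constants for $\theta\ne0$. Thus $\theta\mapsto\|p_\theta\|$ is not upper semicontinuous, and $\GR$ is not exact.

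If $[p]$ were in the image of the assembly map, it would lift to a class $y$ in $K_0$ of the full algebra $C^*(\GR)$. The trivial representations of the fibers define a homomorphism $C^*(\GR)\to C(S^1)$. The image of $y$ has rank $1$, as we see at any $\theta\ne0$. The fiber $\GR_0$ acts on a tree with amenable stabilizers, so $K_0(C^*(\GR_0))\to K_0(C^*_r(\GR_0))$ is an isomorphism \cite{JV}. Since $p_0=0$, the restriction of $y$ to $\theta=0$ vanishes. The rank is therefore $0$, a contradiction.
\end{proof}

Let $C^*_r(Y,\GR)$ be the norm closure of the invariant, properly supported, regularizing scalar operators on $Y$. The introduction of \cite{N99} leaves open whether, for proper actions, the natural map
\begin{equation}\label{eq.inj}
 K_0(C^*_r(Y,\GR))\longrightarrow K_0(C^*_r(\GR))
\end{equation}
is injective, and notes that it is for compact fibers.

\begin{proposition}
The map \eqref{eq.inj} is not injective in general, even for a proper, transitive action of one connected solvable group.
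\end{proposition}

\begin{proof}
Let $Y=\CC^2\times\RR$ and $G=Y\rtimes S^1$, where $S^1$ acts on $\CC^2$ by scalars. The Fourier transform and the Hopf map $\CC^2/S^1\simeq\RR^3$ give
$$
 C^*_r(Y,G)\simeq C_0(\CC^2\times\RR)^{S^1}\simeq C_0(\RR^4),
$$
so $K_0(C^*_r(Y,G))\simeq\ZZ$. On the other hand, the equivariant Thom isomorphism gives
$$
 K_0(C^*_r(G))\simeq K^0_{S^1}(\CC^2\times\RR)\simeq K^1_{S^1}(\mathrm{pt})=0.\qedhere
$$
\end{proof}

\end{document}
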